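\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\lla}{\longleftarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\BZ}{\mathrm{B}\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
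\newcommand{\sm}{\smallsetminus}
\newcommand{\un}[1]{\langle #1\rangle}

\title{No convenient model of $(\infty,1)$-categories is finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cartesian model category in which every object is cofibrant, and which presents the homotopy theory of $(\infty,n)$-categories for some $n\geq 1$, cannot be finitely generated. The same holds for any model structure for $(\infty,n)$-categories on a topos whose cofibrations are the monomorphisms. Thus no change of model within these classes yields a finitary description of the fibrations and trivial fibrations, such as exists for $\infty$-groupoids and for ordinary categories. The main tool is a Mayer--Vietoris principle that requires cartesian closure but not local cartesian closure.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

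Borrowing a word from Campbell \cite{Cam26}, let us call a model category \emph{convenient} if it is cartesian (i.e.\ it is cartesian closed and satisfies the pushout-product axiom) and all of its objects are cofibrant. Let us call an object $X$ \emph{finite} if $\mathrm{Hom}(X,-)$ preserves colimits of $\omega$-sequences of cofibrations; every finitely presentable object is finite. A cofibrantly generated model category is \emph{finitely generated} if its generating cofibrations and generating trivial cofibrations can be chosen with finite domains and codomains (cf.\ \cite[\S2.1]{Hov}). The Kan--Quillen model structure for $\infty$-groupoids is both convenient and finitely generated, and so is the canonical model structure for ordinary categories.

Since $(\infty,1)$-categories generalise both $\infty$-groupoids and categories, one would like a model for them with the same two properties. Joyal's model structure for quasi-categories \cite{Joy} is convenient, and its fibrations with fibrant codomain are detected by morphisms between finite objects. The problem of finding generators that detect all of its fibrations is an old one (see \cite{Nik,Ste,Fel}), and Campbell \cite{Cam19} showed that the obvious candidate description of these fibrations is wrong. On the other hand, Nikolaus's model category of algebraic quasi-categories \cite{Nik} has explicit generators, and is finitely generated (see Remark~\ref{rmksharp}). It is therefore natural to ask whether the difficulty is peculiar to simplicial sets, and whether some better model combines the two properties.

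We show that there is no such model: \emph{no convenient model category for $(\infty,n)$-categories, $n\geq1$, is finitely generated} (Corollary~\ref{cor1}). More precisely, in any such model category we construct a weak equivalence $p$ (Definition~\ref{defp}) which is the colimit of a sequence of fibrations, and which has the right lifting property with respect to every trivial cofibration between finite objects. We prove that $p$ is not a fibration as soon as the generating cofibrations have finite codomains (Theorem~\ref{thm}). The hypotheses we use are weak enough that the result also applies to every model structure for $(\infty,n)$-categories on a topos whose cofibrations are the monomorphisms, whether it is cartesian or not (Corollary~\ref{cor2}). Another non-existence theorem for cartesian model structures, concerning the Thomason weak equivalences of small categories, is due to Pavlov \cite[\S4]{Pav}; in ours the underlying category is not prescribed.

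The construction of $p$ in \S\ref{secex} repeats infinitely often the familiar observation that the horn $\Lambda^2_1$ presents a composite which lies in neither of its edges. To exploit this one wants to cut an object into pieces along a cover of its base. In a category that is only cartesian closed, this cannot be done by taking pullbacks. We show in \S\ref{secmv} that one can nevertheless cut its homology into pieces, and in \S\ref{secvan} that these pieces vanish where they should. The theorem is deduced in \S\ref{secthm}.

\section{The hypotheses}\label{sechyp}

Model categories are assumed to have all small limits and colimits. We write $\M_\infty$ for the $\infty$-category presented by a model category $\M$, and $\Cat$ for the $\infty$-category of small $(\infty,1)$-categories.

\begin{definition}\label{defwc}
A model category $\M$ is \emph{weakly convenient} if
\begin{enumerate}[label=(\alph*)]
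\item its underlying category is cartesian closed,
\item the terminal object $1$ is cofibrant, and the product of a cofibration with a cofibrant object is a cofibration, and
\item every pushout along the product of a cofibration with an arbitrary object is a homotopy pushout.
\end{enumerate}
\end{definition}

\begin{remark}\label{rmkwc}
Suppose that $\M$ is cartesian closed, that all of its objects are cofibrant, and that each functor $Y\times-$ preserves cofibrations. Then $\M$ is weakly convenient. This applies to every convenient model category. It also applies to every model structure on a cartesian closed category whose cofibrations are the monomorphisms. Finally, a cartesian model category with cofibrant terminal object is weakly convenient if it is $h$-monoidal in the sense of Batanin and Berger, by \cite[\S1]{BB}.
\end{remark}

\begin{definition}\label{defcontains}
A model category $\M$ \emph{contains the $(\infty,1)$-categories} if $\Cat$ is equivalent to a reflective full subcategory of $\M_\infty$ that is closed under small colimits.
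\end{definition}

This is so whenever $\M$ presents $(\infty,n)$-categories for some $n\geq1$. Indeed, the inclusion of $\Cat$ then has a left and a right adjoint, which respectively invert and discard the non-invertible higher morphisms.

From now until the end of the proof of Theorem~\ref{thm}, we fix a weakly convenient model category $\M$ that contains the $(\infty,1)$-categories. We shall use three constructions in $\M$.

First, let $\un{-}\colon\M\lra\Cat$ be the localisation functor followed by the reflection. It inverts weak equivalences, sends homotopy colimits to colimits, and preserves the terminal object.

Second, by \cite[Theorem 7.9.8]{Cis} the cosimplicial object $[m]\mapsto[m]$ of $\Cat\subseteq\M_\infty$ is represented by a cosimplicial object of $\M$, which we may take to be Reedy cofibrant. Let $|-|$ be its colimit-preserving extension to simplicial sets. This functor sends monomorphisms to cofibrations. The object $|K|$ is the homotopy colimit of the objects $|\Delta^m|$ over the category of simplices of $K$ \cite[\S19.9]{Hir}. Since $\Cat$ is closed under colimits in $\M_\infty$, it follows that $|K|$ represents, naturally in $K$, the $(\infty,1)$-category presented by $K$. In particular, $|-|$ sends weak categorical equivalences to weak equivalences.

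Third, factor the morphism $1+1\lra1$ as a cofibration $(0,1)\colon1+1\lra J$ followed by a trivial fibration. Then $J$ is cofibrant, and morphisms into $J$ extend along all cofibrations. Let $S$ be the pushout of $J\lla1+1\lra1$. For any object $Y$, the projection $Y\times J\lra Y$ is a trivial fibration, and by (a) and (c) the square
\begin{equation}\label{eqcircle}
\vcenter{\hbox{\xymatrix{
Y\times(1+1)\ar[r]\ar[d] & Y\times J\ar[d]\\
Y\ar[r] & Y\times S
}}}
\end{equation}
is a homotopy pushout. Moreover $Y\times(1+1)=Y+Y$ is a homotopy coproduct, by (c) applied to $\emptyset\lra1$. Hence $\un{S}$ is the groupoid $\BZ$, and the projections give a natural equivalence $\un{Y\times S}\simeq\un{Y}\times\BZ$.

\section{The counterexample}\label{secex}

Let $P$ be the totally ordered set
\[
x<\cdots<y_2<y_1<y_0,
\]
and let $P_n=\{x<y_n<\cdots<y_0\}$. We identify ordered sets with their nerves. Let $R$ be the simplicial set whose $m$-simplices are the sequences $(i_0,\ldots,i_m)$ of natural numbers any two of which differ by at most $1$. Thus $R$ is a ray made of copies of the nerve of the free-living isomorphism. We write $R[a,b]$ and $R[a,\infty)$ for its full simplicial subsets on the indicated vertices; each is weakly categorically equivalent to a point.

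\begin{definition}\label{defAB}
For $k\geq0$, let $H_k\subseteq P\times R[0,3]$ be the simplicial subset
\[
H_k=\bigl((P\sm y_k)\times\{0\}\bigr)\cup\bigl((P\sm\{x,y_k\})\times R[0,3]\bigr)\cup\bigl((P\sm x)\times\{3\}\bigr).
\]
Define simplicial subsets $A\subseteq B\subseteq P\times R[0,3]\times R$ by
\begin{align*}
B&=\bigcup_{k\geq0}\Bigl(\bigl(P\times R[0,3]\times\{3k\}\bigr)\cup\bigl(H_k\times R[3k,3k+3]\bigr)\Bigr),\\
A&=\bigcup_{m\geq0}P_m\times\{0\}\times R[3m+3,\infty).
\end{align*}
Let $A_n\subseteq A$ and $B_n\subseteq B$ be the inverse images of $P_n$, and let
\[
D_n=P_n\times\{0\}\times\{3n+3\}\subseteq A_n,\qquad e=P_0\times\{0\}\times\{0\}\subseteq B_0.
\]
\end{definition}

Note that $A\subseteq B$ because $P_m\subseteq P\sm y_k$ for $k>m$. Up to thickening, $B$ is the mapping telescope of the zigzag
\[
P\lla H_0\lra P\lla H_1\lra P\lla H_2\lra\cdots.
\]
The simplicial set $H_k$ has no edge over $x\lra y_k$, but it presents this morphism as a composite through $y_{k+1}$.

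\begin{lemma}\label{lemAB}
The inclusions $D_n\lra A_n$ and $A\lra B$ are weak categorical equivalences.
\end{lemma}

\begin{proof}
We work in Joyal's model structure. It suffices to show that the projections $A_n\lra P_n$, $A\lra P$, and $B\lra P$ are weak equivalences.

The first claim is clear for $n=0$. For $n>0$, the simplicial set $A_n$ is the union of $A_{n-1}$ and $P_n\times\{0\}\times R[3n+3,\infty)$, which intersect in $P_{n-1}\times\{0\}\times R[3n+3,\infty)$. By induction, the inclusion of this intersection into $A_{n-1}$ is a trivial cofibration. So is its pushout $P_n\times\{0\}\times R[3n+3,\infty)\lra A_n$, which proves the first claim. The second follows by taking the union over $n$.

The double mapping cylinder $H_k$ projects by a weak equivalence onto the union of the simplicial subsets $P\sm y_k$ and $P\sm x$ of $P$. For $n>k$, let $a$ be the edge $x\lra y_n$. The inclusions
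\[
a\cup(P_n\sm\{x,y_k\})\lra P_n\sm y_k\qquad\text{and}\qquad a\cup(P_n\sm x)\lra P_n
\]
are trivial cofibrations, as one sees by comparison with spines. The inclusion of $a\cup(P_n\sm x)$ into $(P_n\sm y_k)\cup(P_n\sm x)$ is a pushout of the first of these. Hence $(P_n\sm y_k)\cup(P_n\sm x)\lra P_n$ is a weak equivalence, and by taking the union over $n$ we see that $H_k\lra P$ is a weak equivalence.

Now $B$ is obtained from $P\times R[0,3]\times\{0\}$ by successive pushouts of the trivial cofibrations $H_k\times\{3k\}\lra H_k\times R[3k,3k+3]$ and $H_k\lra P\times R[0,3]$. This proves the third claim.
\end{proof}

\begin{definition}\label{defp}
Put $A_{-1}=\emptyset$ and $C_{-1}=\emptyset$. Define objects $C_n$ of $\M$ recursively by choosing factorisations
\[
|A_n|+_{|A_{n-1}|}C_{n-1}\lra C_n\xrightarrow{\ p_n\ }|B_n|
\]
of the evident morphisms into a trivial cofibration followed by a fibration. Let $p\colon C\lra|B|$ be the colimit of the fibrations $p_n$.
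\end{definition}

\begin{lemma}\label{lemp}
\leavevmode
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item Each morphism $|D_n|\lra C_n$ is a weak equivalence.
\item The morphism $p$ is a weak equivalence.
\item The morphism $p$ has the right lifting property with respect to every trivial cofibration between finite objects.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, each $|A_n|\lra C_n$ is a trivial cofibration, and so is their colimit $|A|\lra C$. Hence (i) and (ii) follow from Lemma~\ref{lemAB}. The morphisms $C_n\lra C_{n+1}$ and $|B_n|\lra|B_{n+1}|$ are cofibrations. So any lifting problem as in (iii) factors through some $p_n$, where it has a solution.
\end{proof}

\section{A Mayer--Vietoris principle}\label{secmv}

Let $Z$ be a simplicial set, and let $\cC$ be the ordinary slice category $\M/|Z|$. We write $\pi$ for the structure morphism of any object of $\cC$. For $Y\in\cC$ and $T\in\M$, we always regard $Y\times T$ as an object of $\cC$ by way of its projection to $Y$, even when $T=|Z|$. Thus the graph $\Gamma=(1,\pi)\colon Y\lra Y\times|Z|$ is a morphism of $\cC$, natural in $Y$.

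Since the functor $Y\times|-|$ preserves colimits, two morphisms out of $Y\times|K\cup K'|$ are equal if they agree on $Y\times|K|$ and on $Y\times|K'|$. We shall use this without comment.

\begin{definition}\label{defcong}
Let $K\subseteq Z$ be a simplicial subset, and let $f,g\colon Y\lra Y'$ be morphisms in $\cC$. A \emph{$K$-witness} for $(f,g)$ is a pair of morphisms $\Phi,\Psi\colon Y\times|Z|\lra Y'$ in $\cC$ which agree on $Y\times|K|$ and satisfy $\Phi\Gamma=f$ and $\Psi\Gamma=g$. Let $\equiv_K$ be the equivalence relation generated by the pairs that admit a $K$-witness.
\end{definition}

Witnesses can be composed on either side with morphisms of $\cC$, so $\equiv_K$ is a congruence. We write $\cC_K$ for the quotient category, and $h^Y_K\colon\cC\lra\mathrm{Set}$ for the functor $\cC_K(Y,-)$.

Let $\Spt$ be the $\infty$-category of spectra in a universe in which $\M$ is small. Given a set-valued functor $h$ and an $\Spt$-valued functor $F$ with the same domain, we write $\{h,F\}$ for the spectrum of natural transformations $\Sigma^\infty_+h\lra F$.

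\begin{definition}\label{defFK}
For a functor $F\colon\cC\lra\Spt$, let
\[
F_K(Y)=\{h^Y_K,F\}.
\]
This defines a functor $F_K\colon\cC_K\lra\Spt$, which we also regard as a functor on $\cC$.
\end{definition}

One should think of $F_K(Y)$ as the value of $F$ on the part of $Y$ that lies over $K$. The construction is exact in $F$, and covariant in $K$ by way of the quotient maps $h^Y_{K'}\lra h^Y_K$ for $K\subseteq K'$. By the Yoneda lemma, $F_Z\simeq F$.

\begin{lemma}\label{lembasic}
Let $F\colon\cC\lra\Spt$ be a functor and let $Y\in\cC$.
\begin{enumerate}[font=\normalfont,label=(\roman*)]
\item If $\pi\colon Y\lra|Z|$ factors through $|K|$, then $F_K(Y)\lra F(Y)$ is an equivalence.
\item There is a map
\[
\kappa\colon F_K(Y\times_{|Z|}N)\lra\bigl(F(-\times_{|Z|}N)\bigr)_K(Y),
\]
natural in $N\in\cC$, which is an equivalence when $N=|Z|\times T$ for some $T\in\M$.
\end{enumerate}
\end{lemma}

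\begin{proof}
In case (i), the graph $\Gamma$ factors through $Y\times|K|$. So $\equiv_K$ is the equality relation on morphisms with domain $Y$, and the Yoneda lemma applies.

For (ii), write $E=-\times_{|Z|}N$. Since $E(Y\times|Z|)\cong EY\times|Z|$, the functor $E$ sends $K$-witnesses to $K$-witnesses. It therefore induces a natural transformation $h^Y_K\lra h^{EY}_K\circ E$. Define $\kappa$ to be the composite
\[
\{h^{EY}_K,F\}\lra\{h^{EY}_K\circ E,F\circ E\}\lra\{h^Y_K,F\circ E\}.
\]
If $N=|Z|\times T$, then $E=-\times T$ has the right adjoint $E'(Y')=(Y')^T\times_{|Z|^T}|Z|$. Transposition carries $K$-witnesses to $K$-witnesses in both directions, so $h^{EY}_K\cong h^Y_K\circ E'$. Precomposition with $E'$ is left adjoint to precomposition with $E$, and $\kappa$ is the resulting equivalence.
\end{proof}

We call a functor $F\colon\cC\lra\Spt$ \emph{excisive} if it sends every commutative square that is a homotopy pushout in $\M$ to a pushout of spectra. The proof of the next result combines two classical devices: interval-valued cutoff functions, as in \cite{Dol}, and the fibrewise joins of Goodwillie's calculus \cite[\S1]{Goo}.

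\begin{proposition}\label{propmv}
Let $K=K_0\cup W\cup K_1$ be a union of simplicial subsets of $Z$, where $K_0$ and $K_1$ are disjoint. Put $U=K_0\cup W$ and $V=W\cup K_1$. For every excisive functor $F$, the square
\[
\xymatrix{
F_W\ar[r]\ar[d] & F_U\ar[d]\\
F_V\ar[r] & F_K
}
\]
is a pushout.
\end{proposition}

\begin{proof}
Let $\cP$ be the poset of subsets $\eps\subseteq\{0,1\}$. We regard each $\eps$ as a coproduct of copies of $1$ in $\M$, with its cofibration $\eps\lra J$. For $Y'\in\cC$, define $T_\eps Y'\in\cC$ to be the pushout of
\[
Y'\times J\lla Y'\times\eps\xrightarrow{\ \pi\times1\ }|Z|\times\eps.
\]
This is a homotopy pushout by (c). As $\eps$ ranges over $\cP$, each of the three terms of this span forms a homotopy pushout square. Hence $\eps\mapsto FT_\eps$ is a pushout square, and so also a pullback square, of functors $\cC\lra\Spt$.

Since $K_0$ and $K_1$ are disjoint, there is a morphism $\tau\colon|Z|\lra J$ that is constant at $i$ on $|K_i|$ for $i=0,1$. Fix $Y\in\cC$ and write $h_X=h^Y_X$. For each simplicial subset $X\subseteq K$, put
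\[
X_\emptyset=X,\qquad X_{\{0\}}=X\cap V,\qquad X_{\{1\}}=X\cap U,\qquad X_{\{0,1\}}=X\cap W.
\]
Then $X$ is the union of $X_\eps$ and the subsets $X\cap K_i$ for $i\in\eps$.

For a morphism $f\colon Y\lra Y'$ in $\cC$, let $f_\eps\colon Y\lra T_\eps Y'$ be the composite of $(f,\tau\pi)$ with $Y'\times J\lra T_\eps Y'$. We claim that
\[
f\equiv_{X_\eps}g\quad\text{implies}\quad f_\eps\equiv_Xg_\eps.
\]
Let $(\Phi,\Psi)$ be an $X_\eps$-witness for $(f,g)$, and consider the morphisms $Y\times|Z|\lra T_\eps Y'$ induced by $(\Phi,\tau\,\mathrm{pr}_2)$ and $(\Psi,\tau\,\mathrm{pr}_2)$. Their composites with $\Gamma$ are $f_\eps$ and $g_\eps$, and they agree on $Y\times|X_\eps|$. For $i\in\eps$ they also agree on $Y\times|K_i|$, where both are given by the morphism $(\pi\,\mathrm{pr}_1,i)$ to $|Z|\times\eps$. Hence they form an $X$-witness, which proves the claim.

Thus $f\mapsto f_\eps$ defines natural transformations $h_{X_\eps}\lra h_X\circ T_\eps$, which are also natural in $X$ and $\eps$. Regard $\eps\mapsto h_{X_\eps}$ and $\eps\mapsto FT_\eps$ as functors on $\cP\times\cC$, and put
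\[
\Theta(X)=\{h_{X_\bullet},FT_\bullet\}.
\]
We have maps, natural in $X$,
\[
\{h_X,F\}\lra\{h_X\circ T_\bullet,FT_\bullet\}\lra\Theta(X)\lra\{h_X,FT_\emptyset\}\lra\{h_X,F\}.
\]
The first is given by whiskering, the second by the transformations just constructed, the third by restriction to $\eps=\emptyset$, and the fourth by the projection $T_\emptyset Y'=Y'\times J\lra Y'$. Since the composite of $f_\emptyset$ with this projection is $f$, the composite of the four maps is the identity. So the functor $X\mapsto F_X(Y)$ is a retract of $\Theta$, and it suffices to show that $\Theta$ sends the square $(W,U,V,K)$ to a pushout.

Since $FT_\bullet$ is a pullback square, it is the right Kan extension of its restriction to the non-empty subsets $\eps$. Hence $\Theta(X)$ may be computed on this restriction. It is therefore, naturally in $X$, the limit of a finite diagram whose terms are the five spectra
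\[
\{h_{X_\eps},FT_{\eps'}\},\qquad\emptyset\neq\eps\subseteq\eps'\subseteq\{0,1\}.
\]
As a functor of $X$, each term factors through $X\mapsto X\cap V$ or through $X\mapsto X\cap U$. These operations send the square $(W,U,V,K)$ to $(W,W,V,V)$ and $(W,U,W,U)$ respectively. So each term sends it to a pushout, and hence so does their finite limit $\Theta$.
\end{proof}

\section{A vanishing result}\label{secvan}

Recall that a functor between $(\infty,1)$-categories is \emph{exponentiable} if pullback along it preserves colimits. Every functor to $[1]$ is exponentiable, and exponentiable functors are stable under base change and composition \cite{AF}. It follows that the inclusion of any interval $I\subseteq P$ is exponentiable.

For an $(\infty,1)$-category $\cX$ over $P$, let $\sigma_I(\cX)$ be the unreduced suspension spectrum of the classifying space of $\cX\times_PI$. By the preceding paragraph, $\sigma_I\colon\Cat/P\lra\Spt$ preserves colimits.

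\begin{definition}\label{defLQ}
For $k\geq0$, define colimit-preserving functors $\Cat/P\lra\Spt$ by
\[
L_k=\operatorname{cofib}\bigl(\sigma_{\{x\}}\oplus\sigma_{(x,y_k]}\lra\sigma_{[x,y_k]}\bigr),\qquad Q_k=\operatorname{cofib}(L_{k+1}\lra L_k).
\]
\end{definition}

Equivalently, $Q_k$ is the total cofibre of the square
\[
\xymatrix{
\sigma_{(x,y_k)}\ar[r]\ar[d] & \sigma_{[x,y_k)}\ar[d]\\
\sigma_{(x,y_k]}\ar[r] & \sigma_{[x,y_k]}.
}
\]
Informally, $L_k$ measures the morphisms over $x\lra y_k$, and $Q_k$ measures the indecomposable ones. The following facts are immediate from the definitions.
\begin{enumerate}[label=(L\arabic*)]
\item If $\cX$ has no object over $x$, or no object over $y_k$, then $Q_k(\cX)=0$.
\item If $\cX\lra P$ factors through $P_n$, then $L_{n+1}(\cX)=0$.
\item The map $L_0(P_0)\lra L_0(P)$ is an equivalence between copies of the suspension of the sphere spectrum.
\end{enumerate}

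For $v\in P$, let $P^v$ be the category obtained from $P$ by giving $v$ the automorphism group $\mathbb{Z}$ and leaving all other hom-sets unchanged. There is a unique functor $P\times\BZ\lra P^v$ over $P$ that is the identity on the fibre over $v$.

\begin{lemma}\label{lemloop}
Let $v\in\{x,y_k\}$. For every $(\infty,1)$-category $\cX$ over $P$, the induced functor $\cX\times\BZ\lra\cX\times_PP^v$ is sent by $Q_k$ to an equivalence.
\end{lemma}

\begin{proof}
The functor $Q_k$ depends only on the restriction to $I=[x,y_k]$. Since $v$ is an endpoint of $I$, the functor $P^v\times_PI\lra I$ is a base change of a functor to $[1]$, and so is exponentiable. Hence $Q_k(\cX\times\BZ)$ and $Q_k(\cX\times_PP^v)$ both preserve colimits in $\cX$, and we may suppose that $\cX$ is $[0]$ or $[1]$. By (L1), both vanish unless $\cX$ is the edge $x\lra y_k$.

In that case, let $w$ be the endpoint of $I$ other than $v$. For both $\cX\times\BZ$ and $\cX\times_PP^v$, we have $\sigma_{(x,y_k)}=0$, and $\sigma_{\{w\}}\lra\sigma_I$ is an equivalence. So on both, $Q_k$ is naturally the suspension of $\sigma_{\{v\}}$. Our functor is an isomorphism on the fibres over $v$, which proves the lemma.
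\end{proof}

Now suppose that the simplicial set $Z$ of \S\ref{secmv} is equipped with a morphism to $P$. By composition with $\un{-}$, we regard $L_k$ and $Q_k$ as excisive functors on $\cC=\M/|Z|$. We say that $K\subseteq Z$ \emph{avoids} $v\in P$ if no simplex of $Z$ has both a vertex in $K$ and a vertex over $v$.

\begin{proposition}\label{propvan}
If $K$ avoids $x$ or avoids $y_k$, then $(Q_k)_K=0$.
\end{proposition}

\begin{proof}
Write $F=Q_k$, and let $v\in\{x,y_k\}$ be avoided by $K$. Let $Z'\subseteq Z$ be the inverse image of $P\sm v$, and let $Z''\subseteq Z$ be generated by the simplices that have a vertex over $v$. Then $Z=Z'\cup Z''$, and $K$ is disjoint from $Z''$. Define $N\in\cC$ to be the pushout of
\[
|Z|\times S\lla|Z'|\times S\lra|Z'|.
\]
Write $E=-\times_{|Z|}N$. The morphism $|Z|\times S\lra N$ induces a natural transformation
\[
\mu\colon Y\times S\lra EY.
\]
Let $c\colon Y\times S\lra Y\times S$ be induced by the constant morphism $S\lra1\lra S$. We compare $\mu$ with $\mu c$ in three steps.

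\emph{Step 1: the natural transformation $F\mu\colon F(-\times S)\lra FE$ has a retraction.}
The pushout defining $N$ is a homotopy pushout, so $\un{N}$ is the pushout of
\[
\un{|Z|}\times\BZ\lla\un{|Z'|}\times\BZ\lra\un{|Z'|}.
\]
The restriction of $P\times\BZ\lra P^v$ to $(P\sm v)\times\BZ$ factors through $P\sm v$. We therefore obtain a functor $\un{N}\lra P^v$ over $P$, and hence natural functors
\[
\un{Y}\times\BZ\simeq\un{Y\times S}\xrightarrow{\ \un{\mu}\ }\un{EY}\lra\un{Y}\times_PP^v.
\]
Their composite is the functor of Lemma~\ref{lemloop}, which $Q_k$ sends to an equivalence.

\emph{Step 2: the restrictions of $\mu$ and $\mu c$ to $Y\times J$ are equal in $\cC_K$.}
By (b), the morphism $(|K|+|Z''|)\times J\lra|Z|\times J$ is a cofibration. So there is a morphism $\theta\colon|Z|\times J\lra J$ that is constant at $0$ on $|K|\times J$ and is the second projection on $|Z''|\times J$.

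We use the notation of generalised elements, and write $(z,t)\mapsto[z,t]$ for the composite $|Z|\times J\lra|Z|\times S\lra N$. Then
\begin{equation}\label{eqtheta}
[z,\theta(z,t)]=[z,t].
\end{equation}
Indeed, this holds on $|Z''|\times J$ by the choice of $\theta$, and on $|Z'|\times J$ because there $[z,t]$ does not depend on $t$. Define morphisms $\Phi,\Psi\colon Y\times J\times|Z|\lra EY$ in $\cC$ by
\[
\Phi(y,t,z)=\bigl(y,[\pi y,\theta(z,t)]\bigr),\qquad\Psi(y,t,z)=\bigl(y,[\pi y,0]\bigr).
\]
They agree on $Y\times J\times|K|$. Setting $z=\pi y$ and using \eqref{eqtheta}, we see that $\Phi\Gamma$ and $\Psi\Gamma$ are the restrictions of $\mu$ and $\mu c$. So $(\Phi,\Psi)$ is the required $K$-witness.

\emph{Step 3: conclusion.}
The functor $F$ sends the square \eqref{eqcircle} to a pushout for every $Y$. By Lemma~\ref{lembasic}(ii) and the exactness of $(-)_K$, so does $F_K$. The morphisms $\mu$ and $\mu c$ agree on $Y\lra Y\times S$. By Step~2, they therefore induce the same cocone under the span $Y\lla Y\times(1+1)\lra Y\times J$ in the ordinary category $\cC_K$. Since $F_K$ is a functor on $\cC_K$, the maps $F_K(\mu)$ and $F_K(\mu c)$ are homotopic.

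By Lemma~\ref{lembasic}(ii) again, it follows that the two maps
\[
(F\mu)_K,\ (F\mu)_K\circ(Fc)_K\colon\bigl(F(-\times S)\bigr)_K(Y)\lra(FE)_K(Y)
\]
are homotopic. By Step~1, $(F\mu)_K$ has a retraction, so $(Fc)_K$ is homotopic to the identity at $Y$. But $Q_k$ preserves colimits, so $F(-\times S)\simeq F\oplus\Sigma F$, and $Fc$ is the projection onto the first summand. Hence $\Sigma F_K(Y)=0$.
\end{proof}

\section{The theorem}\label{secthm}

We apply the results of \S\ref{secmv} and \S\ref{secvan} with $Z=B_n$.

\begin{lemma}\label{lemkey}
Let $G\lra C_n$ be a morphism over $|B_n|$. If $G\lra|B_n|$ factors through $|e|$, then $L_0(G)\lra L_0(C_n)$ is null.
\end{lemma}

\begin{proof}
For $k\geq0$, let $U_k$, $W_k$, and $V_k$ be the inverse images in $B_n$ of
\[
R[0,3k+2],\qquad R[3k+1,3k+2],\qquad R[3k+1,\infty)
\]
under the last projection. Let $W_k'$ and $W_k''$ be the inverse images in $W_k$ of $R[0,2]$ and $R[1,3]$ under the middle projection.

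A simplex of $B_n$ with a vertex in $W_k$ belongs to $H_k\times R[3k,3k+3]$. If this vertex is in $W_k'$, then the component of the simplex in $H_k$ does not lie in $(P\sm x)\times\{3\}$, and so it has no vertex over $y_k$. Thus $W_k'$ avoids $y_k$, and similarly $W_k''$ avoids $x$. By Proposition~\ref{propvan}, $(Q_k)_K=0$ when $K$ is $W_k'$, $W_k''$, or their intersection. Apply Proposition~\ref{propmv}, taking $K_0$ and $K_1$ to be the parts of $W_k$ over $R[0,1]$ and $R[2,3]$. We find that $(Q_k)_{W_k}=0$.

Apply Proposition~\ref{propmv} again, taking $K_0$ and $K_1$ to be the parts of $B_n$ over $R[0,3k+1]$ and $R[3k+2,\infty)$. We obtain a decomposition of functors
\[
(Q_k)_{U_k}\oplus(Q_k)_{V_k}\simeq Q_k.
\]
In particular $(Q_k)_{U_k}$ inverts weak equivalences, since it is a summand of $Q_k$. If $k\leq n$, then $D_n\subseteq V_k$, and so $(Q_k)_{U_k}(|D_n|)=0$ by Lemma~\ref{lembasic}(i). By Lemma~\ref{lemp}(i), it follows that $(Q_k)_{U_k}(C_n)=0$. That is, the map
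\[
(L_{k+1})_{U_k}(C_n)\lra(L_k)_{U_k}(C_n)
\]
is an equivalence for $0\leq k\leq n$.

Since $U_k\subseteq U_{k+1}$, the canonical map $(L_k)_{U_k}(C_n)\lra L_0(C_n)$ therefore factors through the canonical map $(L_{k+1})_{U_{k+1}}(C_n)\lra L_0(C_n)$ for $0\leq k\leq n$. By (L2), the functor $L_{n+1}$ is zero on $\M/|B_n|$. Hence $(L_0)_{U_0}(C_n)\lra L_0(C_n)$ is null. Finally, $e\subseteq U_0$, so by Lemma~\ref{lembasic}(i) the map in the statement factors as
\[
L_0(G)\simeq(L_0)_{U_0}(G)\lra(L_0)_{U_0}(C_n)\lra L_0(C_n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm}
Let $\M$ be a cofibrantly generated, weakly convenient model category that contains the $(\infty,1)$-categories, and suppose that its generating cofibrations have finite codomains. Then there is a weak equivalence in $\M$ which is the colimit of a sequence of fibrations, and has the right lifting property with respect to all trivial cofibrations between finite objects, but is not a fibration. In particular, $\M$ is not finitely generated.
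\end{theorem}

\begin{proof}
By Lemma~\ref{lemp}, it remains to show that $p\colon C\lra|B|$ is not a fibration.

We first find a finite object $G$ and a morphism $G\lra|e|$ such that $\un{G}$ has a morphism over $x\lra y_0$. The $(\infty,1)$-categories over $\un{|e|}\simeq P_0$ with no such morphism are those which factor through the subcategory $\{x\}+\{y_0\}$, and so they are closed under colimits and retracts. The cofibrant object $|e|$ is a retract of a cell complex built from the generating cofibrations, which we regard as lying over $|e|$ by way of the retraction. The cell attachments are homotopy pushouts by (c), and the transfinite composites are homotopy colimits. Since $\un{|e|}$ does have a morphism over $x\lra y_0$, so does the codomain $G$ of one of the cells. By (L3), the map $L_0(G)\lra L_0(P)$ is then not null.

Suppose that $p$ is a fibration. Then it is a trivial fibration with cofibrant codomain, and so it has a section $s$. Since $G$ is finite, the composite
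\[
G\lra|e|\lra|B|\xrightarrow{\ s\ }C
\]
factors through some $C_n$. The two resulting morphisms $G\lra|B_n|$, one through $|e|$ and one through $C_n$, become equal in $|B|$. After increasing $n$, we may assume that they are equal. The map $L_0(G)\lra L_0(P)$ then factors through $L_0(G)\lra L_0(C_n)$, which is null by Lemma~\ref{lemkey}. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor1}
Let $n\geq1$. No model category that presents $(\infty,n)$-categories is both convenient and finitely generated. More generally, no $h$-monoidal cartesian model category with cofibrant terminal object that presents $(\infty,n)$-categories is finitely generated.
\end{corollary}

\begin{proof}
By Remark~\ref{rmkwc}, a finitely generated example would satisfy the hypotheses of Theorem~\ref{thm}.
\end{proof}

\begin{corollary}\label{cor2}
Let $n\geq1$. No model structure on a topos, or on any cartesian closed category, whose cofibrations are the monomorphisms and which presents $(\infty,n)$-categories is finitely generated. If such a model structure is cofibrantly generated and its generating cofibrations have finite codomains, then its fibrations are not characterised by the right lifting property with respect to any class of morphisms between finite objects.
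\end{corollary}

\begin{proof}
Such a model structure is weakly convenient by Remark~\ref{rmkwc}. Any class that characterises the fibrations in this way consists of trivial cofibrations. So both statements follow from Theorem~\ref{thm}.
\end{proof}

Corollary~\ref{cor2} applies, for example, to the model structures for quasi-categories \cite{Joy}, complete Segal spaces \cite{Rez01}, $\Theta_n$-spaces \cite{Rez10}, $n$-quasi-categories \cite{Ara}, and cubical quasi-categories \cite{DKLS}. In the first of these, $p$ has the right lifting property with respect to the inner horn inclusions, the morphism constructed in \cite{Cam19}, and all other trivial cofibrations between finite simplicial sets.

\begin{remark}\label{rmksharp}
Some hypothesis on products is necessary. The fibrations and trivial fibrations of algebraic quasi-categories \cite{Nik} are created by a right adjoint to simplicial sets that preserves filtered colimits and takes values in quasi-categories. Fibrations between quasi-categories are detected by the inner horn inclusions together with the inclusion of a vertex into the finite simplicial set obtained from $\Delta^3$ by collapsing each of the edges $02$ and $13$. Hence this model for $(\infty,1)$-categories is finitely generated. The two examples at the start of \S\ref{secintro} show that the conclusion also fails for $\infty$-groupoids and for ordinary categories.

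Our proof uses condition (c) for objects that need not be cofibrant, and it uses homotopy in arbitrarily high dimensions. It therefore leaves open the case of cartesian model categories that do not satisfy (c), and the case of convenient model categories for weak $n$-categories with $2\leq n<\infty$.
\end{remark}

\end{document}
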